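# Anomalous Mobility in Channels with Reflecting and Rough Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time displacement of a driven particle in the quenched trap model for channels whose sites are not equivalent. The walls may be reflecting, corrugated or randomly rough, the lattice need not be a Bravais lattice, and the force $F$ may have any strength. For $\alpha=T/T_g<1$ and weak force we prove that $\langle x(t)\rangle\sim(\sigma Ft)^\alpha/[A\Gamma^2(1+\alpha)\rho]$, where $\sigma$ is the conductivity of the channel regarded as a resistor network and $\rho$ is its number of sites per unit length. The law holds whenever $F^{1+\alpha}t^\alpha\to\infty$. This settles the reflecting-wall problem posed by Zippin and Burov. Their formula for periodic boundaries survives exactly when the walls block no jump with a longitudinal component, and is otherwise a strict upper bound. For rectangular channels we prove that narrowing accelerates transport at every force, and we obtain the crossover to the bulk uniformly in the width. Uneven narrowing can reverse the effect above an explicit temperature.

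## I. Introduction

Walls can either help or hinder transport. Molecules in zeolites may diffuse faster when the pores are made tighter [1], whereas the bottlenecks of a corrugated channel act as entropic barriers and slow a particle down [2]. A pore in an amorphous material has both irregular walls and a disordered interior, so one would like a transport law that accounts for the two together.

A standard description of the interior is the quenched trap model (QTM) [3], in which every site holds the particle for a fixed, broadly distributed time. On a chain its response to a weak force is nonlinear [4]. The scaling limits of the driven chain were proved by Zindy for a fixed force [5], and by Gantert, Mörters and Wachtel [6] and Cabezas [7] for a vanishing force. On translationally invariant lattices, the local time of Burov and Barkai [8] reduces the transient QTM to a single return probability [9]. Related limit theorems on $\mathbb Z^d$ are due to Fontes and Mathieu [10].

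With this reduction, Shafir and Burov found that narrowing a square-lattice strip increases the mobility [11]. Zippin and Burov [12] extended the result to Bravais lattices with periodic transverse boundaries. Taking first $t\to\infty$ and then $F\to0$, they obtained $\langle x(t)\rangle\sim\mu_0F^\alpha t^\alpha$ with

$$
\mu_0=\frac{D_0^\alpha\,\rho^{\alpha-1}}{A\Gamma^2(1+\alpha)}. \tag{1}
$$

Here $A$ is the amplitude of the trapping-time distribution, $D_0$ is the bulk diffusion coefficient per step, and $\rho=\Omega/a_\parallel$ for cross-sections of $\Omega$ sites spaced by $a_\parallel$. Their simulations of square and cubic channels with reflecting walls also followed Eq. (1), and they left the explanation as an open problem.

In this paper we remove the assumptions of equivalent sites and of weak force. We derive the exact amplitude of the displacement for periodic and random channels, and show that at weak force it is fixed by a conductivity and a site density. This proves Eq. (1) for the reflecting channels simulated in Ref. [12] and identifies all the channels in our class for which it fails. We also prove that the enhancement in rectangular channels persists at every force, and determine how it saturates in wide channels. All results are analytical.

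Section II defines the model and expresses the displacement through site-dependent return probabilities. Section III evaluates these by means of electrical networks. Section IV derives the transport laws, and Sec. V discusses them. Two estimates needed in Sec. II are proved in the appendices.

## II. The Quenched Trap Model

Each site $r$ carries a dwell time $\tau_r>0$, which is the same at every visit. The $\tau_r$ are independent of each other and of the geometry, and their common distribution has the Laplace transform

$$
\hat\psi(u)=1-Au^\alpha+o(u^\alpha),\qquad u\to0,\qquad 0<\alpha=T/T_g<1. \tag{2}
$$

The channel is a graph whose sites have longitudinal coordinates $x_r$ and whose bonds have weights $\gamma_{rs}=\gamma_{sr}$. We divide it into cells $\mathcal C_k=\{r:k\ell\le x_r<(k+1)\ell\}$ and assume that, for some constant $M$:

1. Each cell has between 1 and $M$ sites. Bonds join only sites in the same or adjacent cells, and their weights lie in $[1/M,M]$.
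2. Any two sites in the same or adjacent cells are joined by a path of at most $M$ bonds.
3. The channel is stationary and ergodic under the shift by one cell.

Every connected periodic channel of finite width and finite jump range qualifies, with $\ell$ a multiple of its period. So do rough channels of bounded width without arbitrarily long dead ends or detours. An overbar denotes the average over the geometry, and $\langle\cdot\rangle$ the average over geometry, traps and trajectories.

The particle starts in $\mathcal C_0$ and is driven by a longitudinal force $F>0$, measured in units of the temperature. After each dwell period it jumps with probabilities

$$
p(r\to s)=\frac{\gamma_{rs}\,e^{F(x_s-x_r)/2}}{Z_r(F)}. \tag{3}
$$

These may sum to less than one. With the remaining probability the particle stays at $r$ for another dwell period. The normalizations $Z_r(F)$ are part of the stationary geometry, are uniformly bounded for bounded $F$, and tend to limits $z_r$ as $F\to0$.

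For a channel cut from a Bravais lattice with $q$ jump vectors $\mathbf e_\nu$ and axis $\hat{\mathbf n}$, we take $\gamma_{rs}=1/q$ and $Z_r=q^{-1}\sum_\nu e^{F\hat{\mathbf n}\cdot\mathbf e_\nu/2}$. A jump into a wall is then rejected and $z_r=1$. This is the rule of Ref. [12], and it is what we mean by a reflecting wall.

In the derivations we set $\ell=1$ and let $0<F\le F_0$, with $F_0$ arbitrary. The letters $C$ and $c$ denote positive constants that do not depend on $F$, on $t$ or on the site.

Let $Q_r$ be the probability of eventual return to $r$, a rejection counting as a return. Let $n_r$ be the number of dwell periods at $r$ along the entire trajectory. If $r$ is visited at all, $n_r$ is geometric with mean $g_r=1/(1-Q_r)$. Its moment of order $\alpha$ is then $g_r\Lambda(g_r)$, where, with $Q=1-1/g$,

$$
\Lambda(g)=\frac{(1-Q)^2}{Q}\,\mathrm{Li}_{-\alpha}(Q)
=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{y^{-1-\alpha}\,dy}{g+(e^y-1)^{-1}}. \tag{4}
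$$

The first form is that of Ref. [9]. The second follows by averaging $n^\alpha=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty(1-e^{-yn})y^{-1-\alpha}dy$ with $\langle e^{-yn}\rangle=1/[1+g(e^y-1)]$. It shows that $\Lambda$ is strictly decreasing and convex, and that $g\Lambda(g)$ is increasing. The inequality $e^y-1\ge y$ and Jensen's inequality give

$$
\Gamma(1+\alpha)\,g^{\alpha-1}\le\Lambda(g)\le g^{\alpha-1}. \tag{5}
$$

The lower bound is asymptotically exact as $g\to\infty$, since $n/g$ becomes exponentially distributed.

Let $H(s,r)$ be the probability that a walk started at $s$ ever visits $r$. In Sec. III we show that the walk escapes to $+\infty$ and that

$$
c/F\le g_r\le C/F,\qquad H(s,r)\le Ce^{-F(x_s-x_r)}. \tag{6}
$$

We also show that there are numbers $h_r$, and a constant $\delta>0$, such that for $s$ in the cell of $r$ or to its left

$$
H(s,r)\ge\max(\delta,\,1-CF),\qquad |H(s,r)-h_r|\le Ce^{-c(x_r-x_s)}. \tag{7}
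$$

Thus $h_r$ is the probability that a particle arriving from far upstream visits $r$.

We use the local time of Ref. [8], but index it by distance instead of by the number of jumps. The total time spent to the left of $L$ and the corresponding local time are

$$
\Theta(L)=\sum_{x_r<L}n_r\tau_r,\qquad S_\alpha(L)=\sum_{x_r<L}n_r^\alpha. \tag{8}
$$

The mean local time per unit length is

$$
K(F)=\frac1\ell\,\overline{\sum_{r\in\mathcal C_0}h_r\,g_r\,\Lambda(g_r)}. \tag{9}
$$

By Eqs. (5)–(7), $cF^{-\alpha}\le K\le CF^{-\alpha}$, so the length $X=t^\alpha/(AK)$ is of order $(Ft)^\alpha$. We treat two limits at once:

$$
t\to\infty\ \text{ at fixed }F,\qquad\text{or}\qquad F\to0\ \text{ with }\ F^{1+\alpha}t^\alpha\to\infty. \tag{10}
$$

In both, $FX\to\infty$. Appendix A proves that $S_\alpha(L)/(KL)\to1$ in probability when $FL\to\infty$, whether $F$ is fixed or tends to zero.

For a given trajectory, the average of $e^{-u\Theta(L)}$ over the traps is $\prod_{x_r<L}\hat\psi(un_r)$. Put $u=\theta(AKL)^{-1/\alpha}$ with $\theta$ fixed. Equation (6) gives $\langle\sum_{x_r<L}n_r\rangle\le CL/F$, so that $\langle u\max_{x_r<L}n_r\rangle\le CL^{1-1/\alpha}\to0$. Equation (2) therefore applies to all factors simultaneously, and

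$$
-\ln\prod_{x_r<L}\hat\psi(un_r)=[1+o(1)]\,Au^\alpha S_\alpha(L)\to\theta^\alpha \tag{11}
$$

in probability. By bounded convergence, $\Theta(L)/(AKL)^{1/\alpha}$ tends in distribution to the one-sided stable variable $\eta$ with $\langle e^{-\theta\eta}\rangle=e^{-\theta^\alpha}$.

To pass to a fixed time, let $b=\sqrt{L/F}$, so that $b/L\to0$ and $Fb\to\infty$. By Eq. (6), except with probability $Ce^{-Fb}$, the walk never falls below $L-b$ after reaching $L$, and never falls below $L$ after reaching $L+b$. On this event

$$
\Theta(L+b)\le t\ \Longrightarrow\ x(t)\ge L\ \Longrightarrow\ \Theta(L-b)\le t. \tag{12}
$$

Taking $L=yX$ with $y>0$ shows that $x(t)/X$ converges in distribution to $\eta^{-\alpha}$. This Mittag-Leffler shape is familiar from translationally invariant lattices [5,6,9,13]. Appendix B proves that $x(t)/X$ has uniformly exponential tails, so every moment converges as well. Since $\langle\eta^{-\alpha}\rangle=1/\Gamma(1+\alpha)$,

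$$
\langle x(t)\rangle\sim\frac{t^\alpha}{A\Gamma(1+\alpha)K(F)}. \tag{13}
$$

Equations (9) and (13) hold at any force, for every channel satisfying conditions 1–3.

## III. The Return Probability

The Fourier method of Ref. [12] requires equivalent sites, so we rely on detailed balance instead. With $m_r=Z_re^{Fx_r}$, the product $m_rp(r\to s)=\gamma_{rs}e^{F(x_r+x_s)/2}$ is symmetric in $r$ and $s$. We regard it as the conductance of the bond.

We use the following standard facts [14]. The mean number of visits is

$$
g_r=m_r\,R_F(r), \tag{14}
$$

where $R_F(r)$ is the effective resistance from $r$ to infinity. An effective resistance is the least power dissipated by a unit current (Thomson's principle). Its inverse is the least power dissipated by a potential with unit drop (Dirichlet's principle). It cannot decrease when bonds are removed, nor increase when sites are short-circuited (Rayleigh's principle).

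We first prove Eq. (6). The bonds between $\mathcal C_k$ and $\mathcal C_{k+1}$ have total conductance at most $Ce^{Fk}$, which vanishes as $k\to-\infty$. A unit current from $r$ with finite power therefore has zero net flux through each cell boundary to the left of $r$, and unit flux through each one to the right. Each of the latter dissipates at least $ce^{-Fk}$, so $R_F(r)\ge ce^{-Fx_r}/F$.

Conversely, condition 2 supplies a self-avoiding path from $r$ to $+\infty$ that never goes more than $M$ cells to the left of $r$. Its resistance is at most $Ce^{-Fx_r}/F$. This proves the bounds on $g_r$. Detailed balance gives

$$
m_sH(s,r)\,g_r=m_rH(r,s)\,g_s\le m_rg_s,
$$

which is the bound on $H$. The walk is thus transient, and it ever retreats by a distance $b$ with probability at most $Ce^{-Fb}$. Hence it escapes to $+\infty$.

For Eq. (7), let $\delta>0$ be a lower bound on the probability of following any prescribed path of at most $M$ bonds. If $s$ lies in the cell of $r$, then $H(s,r)\ge\delta$. One way never to return to $r$ is to go directly to $s$ and avoid $r$ afterwards. Therefore $1/g_r\ge\delta[1-H(s,r)]$, which gives $H(s,r)\ge1-CF$. A walk started further left must cross the cell of $r$, so both bounds extend to it.

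Next, let $\mathcal C_k$ be the cell of $r$ or a cell to its left. To the left of $\mathcal C_k$, the values of $H(\cdot,r)$ are averages of its values on $\mathcal C_k$. The function $\phi(s)=H(s,r)-\min_{\mathcal C_k}H(\cdot,r)$ is therefore nonnegative and harmonic there. Two sites $s,s'$ of $\mathcal C_{k-M-1}$ are joined by a path of at most $M$ bonds, which cannot reach $\mathcal C_k$, so $\phi(s)\ge\delta\phi(s')$. The ranges of $H(\cdot,r)$ on successive cells are thus nested, and shrink by a factor $1-\delta$ every $M+1$ cells. Their common point is $h_r$, and Eq. (7) follows.

We now determine $Q_r$ at weak force. Let $\mathcal R_n$ be the resistance at $F=0$ between $\mathcal C_0$ and $\mathcal C_n$, each short-circuited. It lies between $cn$ and $Cn$. It is also superadditive, because short-circuiting an intermediate cell splits it into two resistors in series. By Kingman's ergodic theorem [15], such a stationary ergodic family, divided by $n$, converges almost surely and in mean to a constant. This defines the conductivity $\sigma$:

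$$
\frac1\sigma=\lim_{n\to\infty}\frac{\mathcal R_n}{n\ell}. \tag{15}
$$

Let $\mathcal R_n^{(j)}$ be the same resistance for the slab between $\mathcal C_{jn}$ and $\mathcal C_{(j+1)n}$. For $r\in\mathcal C_0$ and $n>2M+2$,

$$
e^{-F(n+1)}\sum_{j\ge0}e^{-Fnj}\,\mathcal R_n^{(j)}\;\le\;R_F(r)\;\le\;\sum_{j\ge0}e^{-Fnj}\big[\mathcal R_n^{(j)}+C\big]. \tag{16}
$$

To see this, note that the force multiplies each bond resistance in slab $j$ by a factor between $e^{-F(nj+n+1)}$ and $e^{-Fnj}$. The lower bound follows because a unit current of finite power crosses every slab.

For the upper bound, place in each slab its optimal zero-force unit current, which is at most 1 on every bond. Current conservation, with a unit source at $r$, then fails only in the cells $\mathcal C_{jn}$. In each of them the defects are bounded and sum to zero. We cancel them along the paths of condition 2. This changes a bounded number of currents by bounded amounts and costs at most $Ce^{-Fnj}$ in power, which proves Eq. (16).

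Choose $n=\lceil F^{-1/2}\rceil$, so that $n\to\infty$ and $Fn\sum_je^{-Fnj}\to1$ as $F\to0$. By stationarity, the mean of $|\mathcal R_n^{(j)}/n-1/\sigma|$ does not depend on $j$, and it tends to zero. After multiplication by $F$, both sides of Eq. (16) therefore converge in mean to $1/\sigma$. With Eq. (14),

$$
Fg_r\to\frac{z_r}{\sigma},\qquad\text{that is,}\qquad 1-Q_r\simeq\frac{\sigma F}{z_r}. \tag{17}
$$

For a periodic channel this is an ordinary limit. With reflecting walls $z_r=1$, so all sites share the same leading escape probability, whether they lie on the axis, at a wall or in a side pocket.

## IV. Results

As $F\to0$, Eq. (7) gives $h_r\to1$, while Eqs. (5) and (17) give $F^\alpha g_r\Lambda(g_r)\to\Gamma(1+\alpha)(z_r/\sigma)^\alpha$. These quantities are bounded, so the limits may be taken inside the average in Eq. (9). Equation (13) then yields our main weak-force result:

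$$
\boxed{\ \langle x(t)\rangle\sim\mu F^\alpha t^\alpha,\qquad
\mu=\frac{\sigma^\alpha}{A\Gamma^2(1+\alpha)\,\rho_\alpha},\qquad
\rho_\alpha=\frac1\ell\,\overline{\sum_{r\in\mathcal C_0}z_r^\alpha}.\ } \tag{18}
$$

For reflecting or periodic boundaries, $\rho_\alpha$ is the number $\rho$ of sites per unit length.

Equation (18) holds along any limit with $F\to0$ and $F^{1+\alpha}t^\alpha\to\infty$. This window matches the threshold known for the chain with exponential holding times. There, for $F\propto t^{-\beta}$, the limit law is $\eta^{-\alpha}$ if $\beta<\alpha/(1+\alpha)$ and is different otherwise [6,7].

We can now decide when Eq. (1) is valid. Consider any channel cut from a Bravais lattice, with reflecting or periodic boundaries, and recall that $D_0=(2q)^{-1}\sum_\nu(\hat{\mathbf n}\cdot\mathbf e_\nu)^2$. At zero force, the potential $x_r$ dissipates a power per unit length

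$$
\sigma_0=\rho D_0-\Delta,\qquad
\Delta=\frac1{2q\ell}\,\overline{\sum_{r\in\mathcal C_0}\ \sum_{\nu\ \mathrm{blocked\ at}\ r}(\hat{\mathbf n}\cdot\mathbf e_\nu)^2}. \tag{19}
$$

Using $x_r/n$ as a trial potential between $\mathcal C_0$ and $\mathcal C_n$ gives $1/\mathcal R_n\le[\sigma_0+o(1)]/n$. Hence $\sigma\le\sigma_0$.

Equality holds if $\sum_s\gamma_{rs}(x_s-x_r)=0$ at every site. The current $\gamma_{rs}(x_s-x_r)$ is then conserved and has the same flux through every transverse plane. Averaging over the position of the plane shows that this flux is $\sigma_0$. Thomson's principle gives $\mathcal R_n\le n[\sigma_0+o(1)]/\sigma_0^2$, so $\sigma\ge\sigma_0$. The condition is met when $\Delta=0$, because $\sum_\nu\mathbf e_\nu=0$. We conclude that

$$
\frac{\mu}{\mu_0}=\Big(\frac{\sigma}{\rho D_0}\Big)^\alpha\le\Big(1-\frac{\Delta}{\rho D_0}\Big)^\alpha,
\qquad \mu=\mu_0\iff\Delta=0. \tag{20}
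$$

Periodic boundaries block no jumps. Straight walls along an axis of the square or cubic lattice block only transverse jumps. Equation (1) is therefore exact in these cases, for any connected cross-section, which explains the simulations of Ref. [12].

The agreement does not extend to all lattices, even when the walls are straight. Take $w$ rows of the triangular lattice of spacing $a$, with the force along the rows. Then $\rho=w/a$ and $D_0=a^2/4$. Each wall site loses two jumps with longitudinal components $\pm a/2$, so $\Delta=a/12$ and $\sigma=\sigma_0$. Thus

$$
\mu=\mu_0\Big(1-\frac1{3w}\Big)^\alpha. \tag{21}
$$

The wall rule matters as well. Suppose that a particle on a square-lattice strip of width $w\ge2$ always chooses among the open directions. Then $z_r=3/4$ at the walls, and Eq. (18) gives $\mu/\mu_0=w/[w-2+2(3/4)^\alpha]>1$.

Equation (18) also determines when narrowing helps. Remove sites from a reflecting channel while preserving conditions 1–3, so that $\rho'<\rho$ and, by Rayleigh's principle, $\sigma'\le\sigma$. Since $\mu'/\mu=(\sigma'/\sigma)^\alpha\rho/\rho'$,

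$$
\mu'>\mu\iff\frac{T}{T_g}<\alpha_*=\frac{\ln(\rho/\rho')}{\ln(\sigma/\sigma')}, \tag{22}
$$

with $\alpha_*=\infty$ if $\sigma'=\sigma$. Every such removal, including the insertion of obstacles, enhances the mobility at low enough temperature. If it lowers $\sigma/\rho$, the effect changes sign inside the glassy phase.

For example, delete every second site from one leg of a two-leg square ladder. The remaining sites of that leg carry no current, so $\sigma'=\sigma/2$, while $\rho'=3\rho/4$. The narrowed ladder is faster below $T=T_g\log_2(4/3)\approx0.415\,T_g$ and slower above it.

We turn to forces of arbitrary strength. In a periodic channel, $h_rg_r$ is the mean number of visits to $r$ by a particle coming from far upstream. It is periodic and invariant under the jump matrix. It is therefore proportional to the stationary distribution $\pi_r$ of the walk folded onto one cell.

The particle makes one net crossing of every transverse plane. Integrating this statement over one period gives $h_rg_r=\ell\pi_r/v$, where $v$ is the stationary mean displacement per step. Equation (13) becomes

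$$
\langle x(t)\rangle\sim\frac{v\,t^\alpha}{A\Gamma(1+\alpha)\,\Lambda_{\rm eff}},\qquad
\Lambda_{\rm eff}=\sum_{r\in\mathcal C_0}\pi_r\Lambda(g_r). \tag{23}
$$

For equivalent sites this reduces to the formula of Ref. [9].

Consider a straight channel along an axis of the $d$-dimensional hypercubic lattice. Its cross-section has $\Omega$ sites and graph Laplacian $\mathcal L$. Put

$$
f=Fa,\qquad \varepsilon=2\cosh(f/2)-2,\qquad W=2d+\varepsilon .
$$

Then $\pi_i=1/\Omega$, and $v=2a\sinh(f/2)/W$ does not depend on the cross-section. For the jump matrix $P$ we have $\sum_NP^N=W\int_0^\infty e^{-yW(1-P)}dy$. The longitudinal and transverse parts of $P$ commute, so the diagonal elements factorize:

$$
g_i=W\int_0^\infty e^{-\varepsilon y}\varphi(y)\,\big[e^{-y\mathcal L}\big]_{ii}\,dy,\qquad
\varphi(y)=e^{-2y}I_0(2y)=\int_0^\pi\frac{d\theta}{\pi}\,e^{-2y(1-\cos\theta)}. \tag{24}
$$

Equations (4), (23) and (24) give the displacement explicitly for every cross-section and every force.

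Let the cross-section be rectangular, and single out a side of $w$ sites, with Laplacian $\mathcal L_w$. Fix the other transverse coordinates and expand their factor in Eq. (24) in eigenmodes. This writes $g_i$ as a superposition of the resolvents $[(\lambda+\mathcal L_w)^{-1}]_{ii}$ with $\lambda>0$. The weights are nonnegative and independent of $i$ and $w$.

For $\lambda=2\cosh\kappa-2$, the resolvent of the infinite chain is $e^{-\kappa|i-j|}/(2\sinh\kappa)$. Summing over images gives, for $i=1,\dots,w$,

$$
2\sinh\kappa\,\big[(\lambda+\mathcal L_w)^{-1}\big]_{ii}=
\begin{cases}
\coth(\kappa w/2), & \text{periodic},\\[6pt]
\dfrac{1+e^{-2\kappa w}+e^{-\kappa(2i-1)}+e^{-\kappa(2w+1-2i)}}{1-e^{-2\kappa w}}, & \text{reflecting}.
\end{cases} \tag{25}
$$

Both expressions decrease strictly with $w$ at fixed $i$. Since $\Lambda$ is decreasing, $\Lambda_{\rm eff}$ increases with $w$ in the periodic case.

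The reflecting expression is symmetric under $i\to w+1-i$ and smallest at the center. Set aside one central site of a row of $w+1$ sites. Match each of the other $w$ sites with the site of the narrower row that is equally far from the wall on the same side. Each has a smaller $g$ than its partner, hence a larger $\Lambda$. The central site has the largest $\Lambda$ of its row, so including it cannot lower the average. Therefore, for both boundary conditions,

$$
\Lambda_{\rm eff}(w+1)>\Lambda_{\rm eff}(w)\qquad\text{for all }w\ge1,\ F>0,\ 0<\alpha<1. \tag{26}
$$

Shortening any side of a rectangular cross-section thus strictly increases the long-time displacement at every force.

The reflecting expression in Eq. (25) can also be written as $[\cosh\kappa w+\cosh\kappa(w+1-2i)]/\sinh\kappa w$. This exceeds $\coth(\kappa w/2)$ unless $2i=w+1$. For $w\ge2$, reflecting walls therefore give strictly faster transport than periodic ones, and the two agree only asymptotically.

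Monotonicity at all forces cannot hold for arbitrary nested cross-sections. For large $f$, Eq. (24) gives $Q_i=\omega_ie^{-f/2}+O(e^{-f})$, where $\omega_i$ is the number of blocked jumps at $i$. By Eq. (4),

$$
\Lambda_{\rm eff}=1-(2-2^\alpha)\,e^{-f/2}\,\frac1\Omega\sum_i\omega_i+O(e^{-f}). \tag{27}
$$

Strong forces thus rank straight channels by their ratio of perimeter to area, whereas weak forces rank them by area. Attaching one site to a $3\times3$ cross-section raises this ratio from $12/9$ to $14/10$. The enlarged channel is slower at weak force and faster at strong force.

Finally, we let the width grow as the force decreases. Let all transverse sides equal $w$, so that $\Omega=w^{d-1}$, with either boundary condition. The mean number of visits in the unbounded lattice is $g_{\rm b}=W\int_0^\infty e^{-\varepsilon y}\varphi^d\,dy$. We show that, as $f\to0$,

$$
\frac{\Lambda_{\rm eff}}{\Lambda(g_*)}\to1\quad\text{uniformly in }w\ge1,\qquad g_*=g_{\rm b}+\frac{a}{\Omega v}. \tag{28}
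$$

In this argument the constants do not depend on $w$.

The image sum and the uniform eigenmode each give a lower bound on the transverse factor:

$$
[e^{-y\mathcal L_w}]_{ii}\ge\max(\varphi,1/w).
$$

For reflecting walls its average over $i$ is $w^{-1}\sum_{n=0}^{w-1}e^{-2y[1-\cos(\pi n/w)]}$. Comparison with the integral defining $\varphi$ bounds this by $\varphi+1/w$. Closing the row into a ring cannot lower any eigenvalue, so the same bound holds for periodic boundaries. Writing $\mathcal I[\chi]=W\int_0^\infty e^{-\varepsilon y}\varphi\,\chi\,dy$ and using $\mathcal I[1]=a/v$, we have

$$
g_i\ge\mathcal I\big[\max(\varphi,1/w)^{d-1}\big],\qquad
\frac1\Omega\sum_ig_i\le\mathcal I\big[(\varphi+1/w)^{d-1}\big],\qquad
g_*=\mathcal I\big[\varphi^{d-1}+w^{1-d}\big]. \tag{29}
$$

To compare these we use $\varphi\le1$, $\varphi(y)\sim(4\pi y)^{-1/2}$ for large $y$, and $\varepsilon\sim f^2/4$.

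For $d\ge3$, the arguments of the first two integrals differ from that of the third by at most $2^d\varphi/w$. Both bounds are then within $C\ln(1/f)/w$ of $g_*$. Since $g_*\ge c[1+1/(w^{d-1}f)]\ge c/(wf^{1/(d-1)})$, the relative error is at most $\zeta=Cf^{1/(d-1)}\ln(1/f)$.

For $d=2$, the arguments differ by at most $\min(\varphi,1/w)\le\sqrt{\varphi/w}$, so both bounds are within $C(wf)^{-1/2}$ of $g_*$. Here $g_{\rm b}\sim(2/\pi)\ln(1/f)$, and hence $g_*\ge c\sqrt{\ln(1/f)/(wf)}$. The relative error is at most $\zeta=C/\sqrt{\ln(1/f)}$.

Because $\Lambda$ is decreasing and convex, Eq. (29) now gives

$$
\Lambda\big((1+\zeta)g_*\big)\le\Lambda_{\rm eff}\le\Lambda\big((1-\zeta)g_*\big).
$$

Because $g\Lambda(g)$ is increasing, $\Lambda_{\rm eff}/\Lambda(g_*)$ lies between $1/(1+\zeta)$ and $1/(1-\zeta)$. This proves Eq. (28).

In three dimensions $g_{\rm b}$ tends to Watson's value $1.516\ldots$ [16], so $g_*\simeq1.516+6/(\Omega Fa)$. The response changes from $F^\alpha$ to linear around $\Omega Fa\sim1$. In two dimensions, taking $t\to\infty$ first, we find uniformly in the width

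$$
\langle x(t)\rangle\simeq\frac{a^2F\,t^\alpha}{4A\Gamma^2(1+\alpha)}
\left[\frac4{wFa}+\frac2\pi\ln\frac1{Fa}\right]^{1-\alpha}. \tag{30}
$$

The first term gives the strip law of Ref. [11], and the second gives the logarithmic response of the plane [17]. For a growing width, Eq. (1) therefore holds precisely when $wFa\ln(1/Fa)\to0$. The weaker condition $wFa\to0$ is not sufficient.

## V. Discussion

Equation (18) separates two roles of the geometry. The conductivity fixes how often each site is visited, about $1/(\sigma F)$ times. The density fixes how many independent traps are met over a distance $L$, namely $\rho L$. The sum of their dwell times is of order $(\rho L)^{1/\alpha}$, so the passage takes a time of order $(\rho L)^{1/\alpha}/(\sigma F)$.

In the channels of Refs. [11,12], $\sigma$ is proportional to $\rho$, and the two roles merge into the single factor $\Omega^{\alpha-1}$. Walls that block longitudinal jumps break this proportionality. Narrowing then trades fewer traps against a poorer conductor, and Eq. (22) gives the temperature at which the two balance. Since $\sigma$ and $\rho$ do not involve the traps, the anomalous mobilities of different reflecting channels can be compared using only $\alpha$ and ordinary conduction data.

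Two regimes lie outside our results. We have not treated times with $F^{1+\alpha}t^\alpha$ of order one or smaller, where the drift does not yet dominate. Conditions 1 and 2 also exclude cavities and dead ends of unbounded size, which act as additional traps under a force and may change the exponent of $t$.

## Appendix A: Self-Averaging of the Local Time

We prove that $S_\alpha(L)/(KL)\to1$ in probability when $FL\to\infty$. The second-moment argument follows the one given for the chain in Ref. [6]. In a channel the walk can miss sites and can enter a cell at different places, and Eq. (7) controls both effects.

Fix the geometry. By Eq. (6), the sites with $x_r<0$ contribute at most $CF^{-\alpha-1}$ to the mean of $S_\alpha(L)$. This is negligible compared with $KL$, so we keep only $0\le x_r<L$. Because $n_r$ is zero or geometric, the $L^4$ norm of $n_r^\alpha$ is at most $CF^{-\alpha}$.

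Take two sites with $D=x_s-x_r\ge8$, and stop the walk when it first passes their midpoint. Let $n_r'$ count the visits to $r$ up to that moment. By Eq. (6), $n_r\ne n_r'$ with probability at most $Ce^{-FD/2}$. Hölder's inequality gives

$$
\big\|n_r^\alpha-(n_r')^\alpha\big\|_2\le CF^{-\alpha}e^{-FD/8}. \tag{A1}
$$

The stopped walk has not visited $s$. By the Markov property and Eq. (7), the conditional mean of $n_s^\alpha$ given the stopped walk is within $CF^{-\alpha}e^{-cD}$ of the constant $h_sg_s\Lambda(g_s)$. The covariance of $(n_r')^\alpha$ and $n_s^\alpha$ is therefore at most $CF^{-2\alpha}e^{-cD}$ in modulus. Together with Eq. (A1),

$$
|\mathrm{Cov}(n_r^\alpha,n_s^\alpha)|\le CF^{-2\alpha}e^{-cFD}. \tag{A2}
$$

For $D<8$ this follows from the Cauchy–Schwarz inequality. Summing over pairs bounds the variance by $CLF^{-2\alpha-1}$. Its ratio to $(KL)^2$ is at most $C/(FL)$, which tends to zero.

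By Eq. (7), the mean in the given geometry is

$$
\sum_{0\le k<L}\xi_k+O(F^{-\alpha}),\qquad \xi_k=\sum_{r\in\mathcal C_k}h_rg_r\Lambda(g_r). \tag{A3}
$$

At fixed $F$, the $\xi_k$ form a bounded stationary ergodic sequence with mean $K$, and the ergodic theorem completes the proof.

When $F\to0$, Eqs. (5), (7) and (17) show that the mean of

$$
\Big|F^\alpha\xi_k-\Gamma(1+\alpha)\,\sigma^{-\alpha}\sum_{r\in\mathcal C_k}z_r^\alpha\Big|
$$

tends to zero. By stationarity this mean does not depend on $k$. We may therefore replace $F^\alpha\xi_k$ by its limit in the average over $k$, with an error that vanishes in mean uniformly in $L$. The limiting sequence does not depend on $F$, and its mean is $\lim F^\alpha K$. The ergodic theorem again gives the claim.

## Appendix B: Tails of the Displacement

We show that, once $FX$ is large enough,

$$
\mathrm{Prob}\big(|x(t)|\ge L\big)\le Ce^{-cL/X}\qquad\text{for all }L>0. \tag{B1}
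$$

For negative displacements this follows from Eq. (6), because $F\ge1/X$.

For positive displacements, divide the half-channel $x\ge0$ into blocks $j=0,1,\dots$ of $B=2\lceil B_0/F\rceil$ cells, with $B_0$ a large constant. Condition on the walk up to its first arrival in block $j$, and let $r$ lie in the left half of that block.

By Eq. (7), $r$ is visited with probability at least $\delta$. A geometric variable is at least half its mean with probability at least $1/2$, so $n_r\ge g_r/2$ with probability at least $\delta/2$. By Eq. (6), the probability of a visit to $r$ after the walk has reached block $j+1$ is at most $Ce^{-B_0}$. We choose $B_0$ to make this smaller than $\delta/4$.

Let $Y_j$ be the number of sites in the left half of block $j$ that receive at least $g_r/2$ visits before block $j+1$ is reached. Then $Y_j\le MB$, and its conditional mean is at least $\delta B/8$.

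Let $t_J$ be the time of first arrival in block $J$. In the average of $e^{-t_J/t}$ over the traps, every site counted by some $Y_j$ with $j<J$ contributes a factor at most $\hat\psi(g_r/2t)$. By Eqs. (2) and (6), this is at most $e^{-\beta}$ with $\beta=c/X$. All other factors are at most 1. Markov's inequality gives

$$
\mathrm{Prob}(t_J\le t)\le e\,\big\langle e^{-t_J/t}\big\rangle\le e\,\Big\langle\prod_{j<J}e^{-\beta Y_j}\Big\rangle. \tag{B2}
$$

Since $\beta Y_j\le C/(FX)\le1$, we have $e^{-\beta Y_j}\le1-\beta Y_j/2$. Conditioning successively on the arrivals in blocks $J-1,\dots,0$ bounds Eq. (B2) by $e^{1-\beta\delta BJ/16}$. The event $x(t)\ge L$ requires $t_J\le t$ for $J=\lfloor L/B\rfloor$, and $\beta B$ is bounded. This proves Eq. (B1).

## References

[1] S. Bandyopadhyay and S. Yashonath, J. Phys. Chem. **99**, 4286 (1995).

[2] D. Reguera, G. Schmid, P. S. Burada, J. M. Rubí, P. Reimann, and P. Hänggi, Phys. Rev. Lett. **96**, 130603 (2006).

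[3] J.-P. Bouchaud and A. Georges, Phys. Rep. **195**, 127 (1990).

[4] E. M. Bertin and J.-P. Bouchaud, Phys. Rev. E **67**, 065105 (2003); C. Monthus, Phys. Rev. E **69**, 026103 (2004).

[5] O. Zindy, Markov Process. Relat. Fields **15**, 31 (2009).

[6] N. Gantert, P. Mörters, and V. Wachtel, *Trap models with vanishing drift: Scaling limits and ageing regimes*, arXiv:1003.1490.

[7] M. Cabezas Parra, *Bouchaud walks with variable drift*, arXiv:1003.4978.

[8] S. Burov and E. Barkai, Phys. Rev. Lett. **106**, 140602 (2011).

[9] S. Burov, Phys. Rev. E **96**, 050103 (2017); J. Stat. Mech. (2020) 073207.

[10] L. R. G. Fontes and P. Mathieu, *On the dynamics of trap models in $\mathbb Z^d$*, arXiv:1010.5418.

[11] D. Shafir and S. Burov, Phys. Rev. Lett. **133**, 037101 (2024).

[12] Y. Zippin and S. Burov, *Anomalous Mobility Enhancement in Restricted Geometries*, arXiv:2610.35324.

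[13] D. Shafir and S. Burov, *Conditional Ergodicity and Universal Fluctuations in Weak Ergodicity Breaking*, arXiv:2603.16121.

[14] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chap. 2.

[15] J. F. C. Kingman, Ann. Probab. **1**, 883 (1973).

[16] B. D. Hughes, *Random Walks and Random Environments*, Vol. 1 (Clarendon Press, Oxford, 1995).

[17] D. Shafir and S. Burov, J. Stat. Mech. (2022) 033301.
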